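\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Ks}{K_{\rm SN}}
\newcommand{\Ko}{K_{\rm orb}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}
\title{Capture thresholds for colliding swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two colliding swarms of self-propelled agents may scatter, or they may capture each other and mill. The coupling that separates these outcomes has been estimated by treating the swarms as rigid bodies and locating a saddle-node bifurcation of their circular orbits. This estimate assumes that the swarms stay rigid, and that a collision can reach a stable orbit whenever one exists. We analyze the collision without either assumption. For two agents, we prove that the saddle-node value is exact when self-propulsion exceeds an explicit strength, and that a window of impact parameters of nonzero width is captured already at threshold. For weak self-propulsion the estimate fails: the threshold tends to the orbiting threshold of classical scattering, which can be several times larger. Hence, the critical coupling is not determined by the speed, number of agents, and potential alone. We then establish both thresholds in the full many-agent Morse model when the flocks are compact. For strong self-propulsion, the relative error of our formula is quadratic in the bound on the flock radius, uniformly in the number of agents.
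\end{abstract}
\maketitle

\section{INTRODUCTION}
Self-propelled agents with simple interactions organize into a few characteristic patterns, such as flocks that translate and mills that rotate about a fixed center \cite{Vicsek,Marchetti}. For a single swarm, the existence and stability of these patterns have been studied in detail \cite{Levine,DOrsagna,Albi,Carrillo,KMP}. When two swarms meet, one must also ask which pattern the encounter selects. The answer matters for robotic tasks in which one swarm is meant to herd or capture another \cite{Chipade}.

Simulations show that colliding flocks can scatter, merge, or mill \cite{Armbruster,Kolon}, and that swarm scattering depends on the strength of damping relative to the potential forces \cite{Armbruster}. The main analytical prediction is due to Hindes, Edwards, Hsieh, and Schwartz \cite{Hindes}. They replaced each flock by a uniform rigid disk, and identified the smallest coupling that produces a mill, $\lambda_{min}$, with the saddle-node (SN) bifurcation at which circular orbits of the disks appear. For $N$ agents of speed $v$ this gives $\lambda_{min}\propto v^2/N$, with a prefactor set by the potential, in agreement with their simulations. Later work has characterized the mills formed after collision \cite{Kamimoto}, and has applied rigid-body approximations to the redirection of swarms with preferred velocities \cite{Redirect}.

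Two steps in this theory are unproved. The first is rigidity. The second, conjectured in \cite{Hindes}, is that some collision reaches the circular orbit as soon as it exists. This is a question about basins of attraction. It was left open even for two agents, and the same gap is noted in \cite{Redirect}. Here we show that the conjecture is true for strong self-propulsion and false for weak self-propulsion, and we find the threshold in both regimes. We then remove the rigidity assumption for compact flocks.

We work with the planar model of \cite{Levine,DOrsagna,Hindes},
\begin{equation}
\ddot{\bf r}_i=\big[\alpha-\beta|\dot{\bf r}_i|^2\big]\dot{\bf r}_i-\lambda\sum_{j\ne i}\nabla U({\bf r}_i-{\bf r}_j),
\label{eq:model}
\end{equation}
where $\alpha$, $\beta$, and $\lambda$ are the self-propulsion, damping, and coupling constants. Agents a distance $d$ apart interact through the Morse potential
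\begin{equation}
U(d)=Ce^{-d/l}-e^{-d},\qquad C=l(1+\delta),
\label{eq:morse}
\end{equation}
with $0<l<1$ and $\delta\ge0$. The parameter $\delta$ is the repulsive force at contact. If two agents coincide, we allow any equal and opposite forces of magnitude at most $\delta$; our results hold for every such solution.

\section{CAPTURE OF TWO COLLIDING FLOCKS}
Consider two flocks of $n=N/2$ agents each. In time units for which the free speed $v=\sqrt{\alpha/\beta}$ is one, Eq.~(\ref{eq:model}) reads
\begin{equation}
\ddot{\bf r}_i={\bf f}(\dot{\bf r}_i)-\frac Kn\sum_{j\ne i}\nabla U({\bf r}_i-{\bf r}_j),
\label{eq:scaled}
\end{equation}
where ${\bf f}({\bf v})=\mu(1-|{\bf v}|^2){\bf v}$ and
\begin{equation}
\mu=\sqrt{\alpha\beta},\qquad K=\frac{\lambda N\beta}{2\alpha}.
\end{equation}
The flocks start centered at $\mp(D,b)$, with all agents moving at velocities $\pm(1,0)$. The impact parameter of \cite{Hindes} is $\Delta y=2b$. In these variables, the rigid-body prediction is that the critical $K$ does not depend on $\mu$.

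We need a few properties of the potential. Let $\nu=1/l-1$ and $d_0=\nu^{-1}\ln(1+\delta)$. The force is repulsive for $d<d_0$ and attractive for $d>d_0$, where $U<0$. In the attractive range, $W(d)=d\,U'(d)$ satisfies
\begin{equation}
\frac{W'}{W}=\frac1d-1+\frac{\nu}{e^{\nu(d-d_0)}-1}.
\label{eq:logW}
\end{equation}
The right side falls from $+\infty$ to $-1$ with negative slope. Hence, $W$ has a single, nondegenerate maximum at some $d_*>1$. Our results are expressed through three numbers:
\begin{subequations}
\begin{align}
\Ks&=2/W(d_*),\\
\Ko&=2\big/\max_{d\ge d_0}\,[W(d)+2U(d)],\\
\mu_0^2&=4(1+d_*)/d_*^2.
\end{align}
\end{subequations}
The last maximum is positive because of the exponential tail, and $\Ko>\Ks$ because $U<0$ there. Note also that $\mu_0^2<8$. For the values $C=10/9$ and $l=3/4$ used in \cite{Hindes}, these formulas give $d_*\approx2.50$, $\Ks\approx27.4$, $\Ko\approx106$, and $\mu_0^2\approx2.24$.

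We first solve the capture problem for point flocks, and then use the solution to control flocks of many agents.

\subsection{Point flocks}
\label{sec:point}
For $N=2$ the initial conditions imply ${\bf r}_1=-{\bf r}_2={\bf q}$, with
\begin{equation}
\ddot{\bf q}={\bf f}(\dot{\bf q})-\nabla V({\bf q}),\qquad V(r)=\tfrac K2U(2r).
\label{eq:pair}
\end{equation}
The same reduction is exact for every $N$ if $\delta=0$ and each flock is a single point. Let $r=|{\bf q}|$, $s=|\dot{\bf q}|$, $\sigma=s^2-1$, and let $c=-\dot r/s$ be the inward component of the heading. With $w(r)=rV'(r)=\frac K2W(2r)$, the state $z=(r,\sigma,c)$ obeys
\begin{subequations}
\label{eq:z}
\begin{align}
\dot r&=-sc,\\
\dot\sigma&=-2\mu s^2\sigma+2swc/r,\\
\dot c&=-(1-c^2)(s^2-w)/(rs).
\end{align}
\end{subequations}

Circular orbits have $\sigma=c=0$ and $w=1$. There are none for $K<\Ks$. For $K>\Ks$ there are two, with radii $r_s<r_u$, and $w>1$ between them. They merge at $r_*=d_*/2$ when $K=\Ks$, which is the two-agent SN of \cite{Hindes}. With $\omega=1/r$, their characteristic polynomial is
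\begin{equation}
x^3+2\mu x^2+(2\omega^2+\omega w')x+2\mu\omega w'.
\label{eq:cubic}
\end{equation}
By the Routh--Hurwitz test, the inner orbit ($w'>0$) is exponentially stable. Whenever these orbits exist we take $D>r_u$.

The angular momentum $L=rs\sqrt{1-c^2}$ and energy $E=s^2/2+V$ satisfy $\dot L=-\mu\sigma L$ and $\dot E=-\mu\sigma s^2$. Therefore,
\begin{equation}
\Lambda=Le^{1/2-E}\quad\text{obeys}\quad\dot\Lambda=\mu\sigma^2\Lambda.
\label{eq:Lambda}
\end{equation}
For a quadratic potential, $\Lambda$ is equivalent to the Lyapunov function of Kolon, Medynets, and Popovici \cite{KMP}; Eq.~(\ref{eq:Lambda}) is their identity for a general central force. Since $se^{-\sigma/2}\le1$,
\begin{equation}
\Lambda\le h(r)\equiv re^{-V(r)},
\label{eq:h}
\end{equation}
with equality only if $\sigma=c=0$.

\result{1} \emph{For $b>0$, a point collision either escapes to infinity or is captured, meaning that it converges to a circular orbit. Capture requires $K\ge\Ks$ and $b<h(r_u)$.}
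\medskip

To prove this, note that $s$ is bounded because the force is bounded, and that $\Lambda\ge\Lambda(0)>0$. Thus $r$, $s$, and $1-c^2$ stay away from zero on any bounded range of $r$. If $r$ does not tend to infinity, then $z(t)$ has limit points, and $\Lambda$ is constant on the solutions through them. These solutions have $\sigma\equiv0$, and so $wc\equiv0$. Since $w$ has at most one zero, $c\equiv0$ and $w=1$. There are at most two such states, so $z(t)$ converges to one of them. Finally, $\Lambda(0)>b$. If $b\ge h(r_u)$, Eq.~(\ref{eq:h}) keeps the trajectory outside $r_u$ and away from it, and the trajectory escapes.

We use two further facts, proved in App.~\ref{app:trap}. The first is that escape persists under small changes of the initial state. The second is a trapping property:

\medskip\noindent(T) \emph{Let $r_s<r_o<r_u$. Suppose the collision $b_*$ converges to the outer orbit without reaching $r_o$, while collisions $b_k\to b_*$ do reach $r_o$. Then, for large $k$, an open interval around $b_k$ is captured by the inner orbit.}

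\subsection{Strong self-propulsion}
\label{sec:strong}
Result 1 does not say that capture ever occurs. Agents speed up as they fall toward each other, and the excess speed may carry them back out. We now show that sufficiently fast speed relaxation prevents this for some impact parameters.

\result{2} \emph{Let $\mu\ge\mu_0$. For every $K\ge\Ks$, including $K=\Ks$, an open interval of impact parameters is captured at radius $r_s$. The supremum $b_{max}$ of the captured values satisfies}
\begin{equation}
e^{-|V(r_u)|/(\mu r_u)-|V(D)|}\le\frac{b_{max}}{h(r_u)}\le1.
\label{eq:bmax}
\end{equation}

Call the initial time interval on which $c>0$ and $r>r_u$ the \emph{approach}, and set $\gamma=\mu r_u$. The key estimate is that, during the approach,
\begin{equation}
0\le\sigma<\gamma c+1-w.
\label{eq:cone}
\end{equation}
Both inequalities hold initially. The first persists because $\dot\sigma>0$ when $\sigma=0$. For the second, let $G=\sigma-\gamma c-(1-w)$. Where $G=0$, we have $s\ge1$, $0<w\le1$, and $s^2-w=\gamma c+2(1-w)$. Equations (\ref{eq:z}) then give
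\begin{align}
\frac rs\dot G\le{}&-2\mu r\sigma+2wc+\gamma(s^2-w)-rw'c\nonumber\\
={}&-c\big[\mu^2r_u(2r-r_u)-(2w-rw')\big]\nonumber\\
&-2\mu(1-w)(r-r_u).
\label{eq:G}
\end{align}
By Eq.~(\ref{eq:logW}), $2w-rw'<w(1+2r)\le1+2r$. On the other hand,
\[
\mu^2r_u(2r-r_u)\ge\mu_0^2r_*r=(1+2r_*)\frac r{r_*}\ge1+2r .
\]
Hence $\dot G<0$ wherever $G=0$, which proves Eq.~(\ref{eq:cone}).

Next, we shoot in $b$. The approach cannot end with both $c=0$ and $r=r_u$. Equation (\ref{eq:cone}) would then force $\sigma=0$, and an equilibrium of Eqs.~(\ref{eq:z}) is not reached in finite time. So a finite approach ends in one of two ways:
\begin{itemize}
\item[(A)] $c=0$ at some $r>r_u$, where $\dot c<0$;
\item[(B)] $r=r_u$ with $c>0$.
\end{itemize}
Both exits are transversal, so the corresponding sets of $b$ are open. Large $b$ are of type A by Result 1. Small $b$ are of type B, by continuity from the head-on approach, which has $c=1$ and $s\ge1$. Let $(0,b_*)$ be the maximal initial interval of type B. Then $b_*$ is of neither type. Its approach lasts forever, and it converges to the orbit at $r_u$. Take $b_k\uparrow b_*$.

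Suppose first that $K>\Ks$. Since $\gamma^2\ge1+d_*>2$, we can choose $r_o\in(r_s,r_u)$ such that $2\mu r\gamma>\gamma^2+2w$ on $[r_o,r_u]$. A type-B trajectory enters this range with $\sigma\le\gamma c$. Wherever $\sigma=\gamma c>0$ in the range, $w\ge1$ implies
\[
\frac rs\frac{d}{dt}(\sigma-\gamma c)\le c\,(\gamma^2+2w-2\mu r\gamma)<0 .
\]
Thus $\sigma\le\gamma c$ persists while $c>0$. At a first zero of $c$ in $[r_o,r_u)$ we would have $s^2\le1<w$ and $\dot c>0$, which is impossible. There is no circular orbit in $[r_o,r_u)$, so each $b_k$ reaches $r_o$, and (T) applies.

Now let $K=\Ks$. The times at which the $b_k$ cross $r_*$ diverge, and so $\Lambda$ at crossing tends to $h(r_*)$. By Eq.~(\ref{eq:h}), the crossing states tend to the circular orbit. They also satisfy $0\le\sigma\le\gamma c$ and $c>0$. Appendix~\ref{app:sn} shows that such states lie in the interior of a bounded trapping region. This gives an open interval of capture at threshold.

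It remains to bound $b_*$ from below. During the approach $\dot\sigma\le2s^2(1/r_u-\mu\sigma)$, so $\sigma\le1/\gamma$. Along the trajectory $b_*$,
\begin{align*}
\ln\frac{h(r_u)}{\Lambda(0)}=\mu\!\int_0^\infty\!\!\sigma^2dt
&\le\frac{E(0)-E(\infty)}{\gamma}\le\frac{|V(r_u)|}{\gamma}.
\end{align*}
Together with $b_*\ge\Lambda(0)e^{-|V(D)|}$ and Result 1, this proves Eq.~(\ref{eq:bmax}).

The two-agent simulations of \cite{Hindes} used $\alpha\beta=5>\mu_0^2$. Result 2 therefore proves that their SN value, $\lambda\approx5.47$, is the true threshold. It also shows that the milling region opens with nonzero width. For those parameters, Eq.~(\ref{eq:bmax}) places its outer edge at threshold between $\Delta y=3.6$ and $4.5$. The bounds coincide as $\mu,D\to\infty$, which gives the outer edge for every coupling in that limit.

\subsection{Weak self-propulsion}
\label{sec:weak}
For small $\mu$ the collision is nearly conservative. In conservative scattering, a particle can spiral onto a circular orbit only if that orbit has the incoming energy, a phenomenon known as orbiting \cite{Ford}. Here the condition is $w+2V=1$, which first holds in the attractive range at $K=\Ko$. Define $\bar V(r)=\sup_{r'\ge r}|V(r')|$, $S^2=1+2\bar V(0)$, and $I=\int_0^\infty\bar V\,dr$.

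\result{3} \emph{(a) For every $\mu>0$ and $K\ge\Ko$, an open interval of impact parameters is captured by the inner orbit. (b) Let $K=(1-2\eta)\Ko$ with $0<\eta<1/2$, and suppose that}
\begin{equation}
\mu\le\frac{\eta^2}{16S^3I},\qquad\bar V(D)<\frac\eta4 .
\label{eq:weak}
\end{equation}
\emph{Then every collision with $b>0$ escapes, at this and all smaller couplings.}
\medskip

For (a), choose $r_o$ in the attractive range with $w+2V\ge1$. There $w>1$, so $r_s<r_o<r_u$. Initially $E<1/2$. This persists while $r\ge r_o$, because $E=1/2$ would imply $\sigma=-2V>0$ and $\dot E<0$. At a first arrival at $r_o$ we therefore have $s^2<1-2V\le w$. If $c$ vanished there, then $\dot c>0$, and the trajectory would have been inside $r_o$ just before. Hence, first arrivals are transversal.

It follows that the set of $b$ that reach $r_o$ is open, and it contains small $b$. The set that escapes without reaching $r_o$ is also open, and it contains large $b$. The endpoint $b_*$ of the initial interval of the first set belongs to neither. By Result 1 it converges to the outer orbit, and (T) applies.

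For (b), let $p=-rc$, and let $\ell$ be arclength along the path. Equations (\ref{eq:z}) give
\begin{equation}
\frac{dp}{d\ell}=1-\frac{w(1-c^2)}{s^2}.
\label{eq:p}
\end{equation}
In the attractive range, $w+2V\le1-2\eta$. As long as $2E\ge1-\eta$, it follows that $s^2-w\ge\eta$ there, and
\[
dp/d\ell\ge\eta/(\eta+w)\ge\eta/S^2 .
\]
In the repulsive range $dp/d\ell\ge1$. Whenever $E\le1/2$, we have $s\le S$ and $\sigma\le2\bar V(|p|)$, since $r\ge|p|$. Consequently,
\[
d(2E)/d\ell=-2\mu s\sigma\ge-4\mu S\bar V(|p|).
\]
Integrating over the increasing variable $p$, the total decrease of $\min(2E,1)$ is at most $8\mu S^3I/\eta\le\eta/2$. Since $2E(0)>1-\eta/2$, the bound $2E>1-\eta$ is never violated. The trajectory cannot approach a circular orbit, on which $s^2=w$, and so it escapes. The same bounds hold at smaller $K$. If $\delta=0$ they also cover $b=0$, since then $s^2\ge\eta$ and the motion never reverses.

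Altogether, the smallest coupling that gives capture obeys
\begin{equation}
\Ks\le K_{min}\le\Ko .
\label{eq:bracket}
\end{equation}
The left bound is attained for $\mu\ge\mu_0$, and the right bound is approached as $\mu\to0$ and $D\to\infty$. In particular, the scaling collapse of \cite{Hindes} does not extend to weak self-propulsion. Reducing $\alpha$ and $\beta$ in proportion leaves the speed and the SN unchanged. Yet for their potential it raises the two-agent threshold by a factor that approaches $\Ko/\Ks\approx3.9$.

\subsection{Many-agent flocks}
\label{sec:many}
We now return to Eq.~(\ref{eq:scaled}) with arbitrary even $N$. We assume only that every agent starts within $M_0\delta$ of its flock's center, for some constant $M_0$. For small $\delta$, minimum-energy flocks satisfy this with $M_0=(e^{-1}-e^{-1/l})^{-1}$, whatever their number of agents (App.~\ref{app:size}). The two flocks need not have the same shape, and they are free to deform.

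We say that the flocks \emph{scatter} if at some time all distances between agents of different flocks are increasing and exceed a prescribed $D'$, which may be arbitrarily large. We say that they \emph{mill} if, for all sufficiently late times, each flock has radius $O(\delta)$, the two centers remain in a small neighborhood of the inner circular orbit, and the overall center of mass has speed $O(\delta^2)$.

In the following, $\Ks$ is evaluated at the actual value of $C$. The quantities $\mu_0$, $\Ko$, $r_u$, and Eq.~(\ref{eq:weak}) are evaluated at $C=l$.

\result{4} \emph{Fix $l$, $\mu$, $M_0$, $D'$, $\eta$, bounds $0<b_0<b_1$ and $K_1$, and a distance $D$ larger than $r_u$ at $K_1$. There are constants $\delta_0>0$ and $M$, independent of $N$ and of the flock configurations, such that for $0<\delta\le\delta_0$ and $K\le K_1$:}

\emph{(a) If $K\le\Ks(1-M\delta^2)$, the flocks scatter for all $b\in[b_0,b_1]$.}

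\emph{(b) If $\mu\ge\mu_0$ and $K\ge\Ks(1+M\delta^2)$, they mill for an interval of impact parameters of length at least $1/M$. The same holds for any $\mu$ if $K\ge\Ko$.}

\emph{(c) If Eq.~(\ref{eq:weak}) holds and $K\le(1-2\eta)\Ko$, they scatter for all $b\in[0,b_1]$.}
\medskip

Take $[b_0,b_1]$ wide enough to contain the intervals in (b). In the original units, parts (a) and (b) then give
\begin{equation}
\lambda_{min}=\frac{4\alpha}{N\beta\,\max_d[d\,U'(d)]}\,\big[1+O(\delta^2)\big]
\label{eq:main}
\end{equation}
for $\alpha\beta\ge\mu_0^2$, uniformly in $N$. Parts (b) and (c) show that for compact flocks with weak self-propulsion, $d\,U'$ must be replaced by $d\,U'+2U$, maximized over the attractive range.

The proof is in Apps.~\ref{app:modes} and \ref{app:many}, and it rests on two observations. First, near a circular orbit every deformation of a flock is damped, at a rate independent of $N$. The flock radius therefore stays of order $\delta$. Second, internal forces cancel from the motion of the centers, and so do all terms linear in the deformation. The centers thus obey Eq.~(\ref{eq:pair}) up to a forcing of order $\delta^2$, which moves the SN by at most that order.

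The condition $b_0>0$ in (a) can be dropped if $\mu>\frac{3\sqrt3}{2}\Ks\max U'$ at $C=l$. It cannot be dropped for all $\mu\ge\mu_0$ when $\delta=0$: App.~\ref{app:head} gives a head-on collision that stays bound forever at a coupling below $\Ks$. The bound state there is a linear oscillation, so the SN is a lower bound for milling but not for every kind of binding.

\section{DISCUSSION}
We have determined when a bifurcation of circular orbits gives the threshold for capture in a symmetric collision of two flocks. For $\alpha\beta\ge4(1+d_*)/d_*^2$, the speed relaxes quickly enough that some collisions always find the orbit, and the SN value is exact for two agents. For weak self-propulsion the orbit exists and is stable, but no collision reaches it until the coupling is close to the classical orbiting value. Both conclusions hold in the many-agent model for compact flocks, with no assumption of rigidity or uniform density. For the design of capture experiments, they imply that the speed-relaxation rate must be considered along with the speed itself.

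Results 1--3 extend to other smooth potentials with bounded, exponentially decaying forces, provided that $U'$ changes sign at most once, is positive at large distance, and gives $W$ a single nondegenerate maximum. In Result 2 one then requires
\[
\mu^2>\sup_{d\ge d_*}\frac{4\,(2-d\,W'/W)}{d_*d}.
\]
For symmetric collisions, the rigid-disk equations of \cite{Hindes} are Eq.~(\ref{eq:pair}) with $U$ averaged over a disk. They are covered whenever that average has this shape.

Several questions remain. We have not computed $\delta_0$, and we do not claim that Result 4 reaches the value $\delta\approx0.48$ of the main example in \cite{Hindes}, where the flocks eventually mix. Our mills keep two separate lobes. This is consistent with \cite{Kamimoto}, where the motion after collision was periodic at $\delta=0.02$ and chaotic at stronger repulsion. For intermediate $\mu$ we have only the bounds in Eq.~(\ref{eq:bracket}). Also, our many-agent scattering statement concerns the collision itself, and does not exclude a second encounter at much later times. Finally, flocks with different speeds or numbers lack the symmetry behind Eq.~(\ref{eq:Lambda}), and will need another method.

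\section{APPENDIX}
\subsection{Escape and trapping}
\label{app:trap}
Choose $r_e$ such that $0\le w\le1/8$ and $V'\le\mu/4$ for $r\ge r_e$. In this range $\dot s>0$ when $s=1/2$, and Eq.~(\ref{eq:p}) gives $\dot p\ge1/4$ when $s\ge1/2$. The open region $\{r>r_e,\ s>1/2,\ c<0\}$ is therefore forward invariant, and $r\ge p\to\infty$ in it.

Conversely, suppose that $b>0$ and $r\to\infty$. If $s\le1/2$ at all late times, then $\Lambda$ grows exponentially, contradicting $\Lambda\le h(r)=O(t)$. So $s>1/2$ from some time on, $p$ becomes positive, and the trajectory enters the region. Hence, escape is an open condition.

To prove (T), let $t_k$ be the first time that $b_k$ reaches $r_o$. By continuous dependence, $t_k\to\infty$. Since $\Lambda$ is nondecreasing and tends to $h(r_u)$ along $b_*$,
\[
\liminf_k\Lambda_k(t_k-1)\ge h(r_u).
\]
The trajectory segments on $[t_k-1,t_k]$ form a precompact family. Any limit segment ends at $r_o$ and so is not circular. By the argument for Result 1, $\Lambda$ strictly increases along it.

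For large $k$ we thus have $\Lambda>h(r_u)$ at a point with $r<r_u$, and the same is true for nearby $b$. By Eq.~(\ref{eq:h}), these trajectories can neither cross $r_u$ nor converge to it. They converge to the inner orbit.

\subsection{Motion near the saddle-node}
\label{app:sn}
Let $K=\Ks(1+\kappa)$ and $\omega=1/r_*$. Add to Eqs.~(\ref{eq:z}) an arbitrary forcing of magnitude at most $\phi$. Define $\chi=(\sigma,c)$ and
\begin{equation}
\zeta=r-r_*+\frac{\sigma}{2\omega}-\frac{\mu c}{\omega^2}.
\end{equation}
With $m=|\zeta|+|\chi|$, Taylor expansion gives
\begin{align*}
\dot\zeta&=a\zeta^2-a'\kappa+O(m|\chi|+m^3+m|\kappa|+\phi),\\
\dot\chi&=\begin{pmatrix}-2\mu&2\omega\\-\omega&0\end{pmatrix}\chi+O(m^2+|\kappa|+\phi).
\end{align*}
Here $a'=\mu/\omega$ and $a=-a'w''(r_*)/2>0$, with $w''$ taken at $\kappa=0$.

The matrix is stable, so there is a positive quadratic form $Q(\chi)$ whose derivative under the linear flow is $-|\chi|^2$. For small $m$,
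\[
\dot Q\le-\tfrac12|\chi|^2+O(\zeta^4+\kappa^2+\phi^2).
\]
Set $Z_\pm=\zeta\pm M_1Q$. We bound $|\zeta||\chi|$ by a small multiple of $\zeta^2$ plus a multiple of $|\chi|^2$, and choose $M_1$ large enough to absorb the latter. In a small closed ball $\mathcal N$ around the orbit, and for small $\kappa$ and $\phi$, this yields
\begin{subequations}
\begin{align}
\dot Z_-&\ge\tfrac a2\zeta^2+|\chi|^2-a'\kappa-\tfrac{a'}2|\kappa|-M_2\phi,\label{eq:Zm}\\
\dot Z_+&\le2a\zeta^2-|\chi|^2-a'\kappa+\tfrac{a'}2|\kappa|+M_2\phi.\label{eq:Zp}
\end{align}
\end{subequations}
The constants are uniform for small $\delta$. There are two consequences.

(i) If $\kappa<-2M_2\phi/a'$, then $\dot Z_-$ has a positive lower bound. Every trajectory leaves $\mathcal N$ in finite time.

(ii) For small fixed $\rho>0$, the lens $\mathcal T=\{Z_+\le0,\ Z_-\ge-\rho\}$ lies inside $\mathcal N$, since $|\zeta|\le\rho$ and $2M_1Q\le\rho$ on it. On the face $Z_+=0$ we have $\zeta=-M_1Q$, and so
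\[
\dot Z_+\le-\tfrac12|\chi|^2-\tfrac{a'}2\kappa+M_2\phi\qquad(\kappa\ge0).
\]
On the face $Z_-=-\rho$ we have $\zeta\le-\rho/2$, and so $\dot Z_->0$ when $\kappa,\phi\ll\rho^2$. Hence, $\mathcal T$ is trapping if $2M_2\phi/a'<\kappa\ll\rho^2$. It is also trapping if $\kappa=\phi=0$, because then the flow points inward everywhere on the boundary except at the equilibrium.

The crossing states in Sec.~\ref{sec:strong} have $r=r_*$, $0\le\sigma\le\gamma c$, and $\gamma=\mu/\omega$. Thus $\zeta\le-\gamma c/(2\omega)$, while $Q=O(c^2)$. For small $c>0$ they lie in the interior of $\mathcal T$.

\subsection{Damping of flock deformations}
\label{app:modes}
Let $U_0$ be the potential at $\delta=0$. For a displacement $\bm\xi$,
\begin{equation}
\nabla U_0(\bm\xi)=\bm\xi\int_1^{1/l}e^{-k|\bm\xi|}\,dk,\qquad|\nabla U-\nabla U_0|\le\delta .
\label{eq:U0}
\end{equation}
In particular, $\nabla U_0$ is globally Lipschitz and equals $\nu\bm\xi+O(|\bm\xi|^2)$ near the origin.

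Denote the flock centers by ${\bf X}_{1,2}$, and set ${\bf q}=({\bf X}_1-{\bf X}_2)/2$ and ${\bf u}=(\dot{\bf X}_1+\dot{\bf X}_2)/2$. Let $\bm\xi_i$ be the displacement of agent $i$ from its own center, and let $\epsilon$ be the largest of $|{\bf u}|$, $|\bm\xi_i|$, and $|\dot{\bm\xi}_i|$. We expand Eq.~(\ref{eq:scaled}) near a circular orbit. Internal forces cancel in each flock average, the $\bm\xi_i$ have zero mean in each flock, and ${\bf f}$ is odd. Therefore,
\begin{subequations}
\label{eq:split}
\begin{align}
\ddot{\bf q}={}&{\bf f}(\dot{\bf q})-\nabla V({\bf q})+O(\epsilon^2),\label{eq:q}\\
\dot{\bf u}={}&{\bf f}'(\dot{\bf q}){\bf u}+O(\epsilon^2),\label{eq:u}\\
\ddot{\bm\xi}_i={}&{\bf f}'(\dot{\bf q})\dot{\bm\xi}_i-K\big[\nu+H(2{\bf q})\big]\bm\xi_i+O(\epsilon^2+\delta),
\end{align}
\end{subequations}
where ${\bf f}'$ is the Jacobian of ${\bf f}$ and $H$ is the Hessian of $U_0$. In Eq.~(\ref{eq:q}), $V$ is built from the actual $U$. Each error is an average of terms with a common bound, so no constant depends on $N$.

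In a frame rotating with ${\bf q}$, the linear coefficients depend continuously on $z$ and $K$. Evaluate them at $\delta=0$ on a circular orbit with separation $d$, for which $\omega^2=2KU_0'(d)/d$. The ${\bf u}$ equation has the stable polynomial $x^2+2\mu x+\omega^2$. The radial and tangential components of each $\bm\xi_i$ obey
\begin{align*}
&\ddot\xi_r-2\omega\dot\xi_t+A\xi_r=0,\\
&\ddot\xi_t+2\omega\dot\xi_r+2\mu(\dot\xi_t+\omega\xi_r)+B\xi_t=0,
\end{align*}
with $A=K[\nu+U_0'']-\omega^2$ and $B=K[\nu+U_0'/d]-\omega^2$. By Eq.~(\ref{eq:U0}),
\begin{align*}
A&=K\int_1^{1/l}\big[1-(1+kd)e^{-kd}\big]dk>0,\\
B&=K\int_1^{1/l}\big[1-e^{-kd}\big]dk>0 .
\end{align*}
The characteristic polynomial is
\[
x^4+2\mu x^3+(A+B+4\omega^2)x^2+2\mu(A+2\omega^2)x+AB .
\]
Its coefficients are positive, and the remaining Routh--Hurwitz condition reduces to $(A+2\omega^2)(B+2\omega^2)>AB$, which holds. All deformations are therefore damped on every circular orbit, including the SN orbit. For a quadratic potential one finds instead $A=B=0$, the degenerate case studied in \cite{KMP}.

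Now measure ${\bf u}$ and each $(\bm\xi_i,\dot{\bm\xi}_i)$ in a quadratic Lyapunov norm for its linear system, and let $\hat\epsilon$ be the maximum. It is equivalent to $\epsilon$, uniformly in $N$. While $z$ stays in a fixed small neighborhood of the orbit,
\[
d\hat\epsilon/dt\le-a''\hat\epsilon+O(\hat\epsilon^2+\delta)
\]
almost everywhere, for some $a''>0$. So if $\epsilon=O(\delta)$ at some time, it remains $O(\delta)$ for as long as $z$ stays in that neighborhood. The forcing in Eq.~(\ref{eq:q}) is then $\phi=O(\delta^2)$. If $z$ stays forever, Eq.~(\ref{eq:u}) gives $|{\bf u}|=O(\delta^2)$ at late times.

\subsection{Many-agent thresholds}
\label{app:many}
At $\delta=0$, point flocks following Eq.~(\ref{eq:pair}) solve Eq.~(\ref{eq:scaled}) for every $N$. Speeds are bounded uniformly in $N$. Equation (\ref{eq:U0}) and Gronwall's inequality, in the maximum norm over agents, give the following finite-time estimate. On any fixed time interval, every agent stays within $O(\delta)$ of the point solution with the same $K$ and $b$, in both position and velocity. The estimate is uniform in $N$, and holds even if the flocks pass through each other.

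\emph{Part (b).} At $\delta=0$ and $K=\Ks$, the proof of Result 2 gives a closed interval of $b$ whose trajectories lie in the interior of $\mathcal T$ at some time $T$. We choose $\mathcal N$ small enough for App.~\ref{app:modes} to apply. By the finite-time estimate and continuity, the many-agent state also lies in $\mathcal T$ at time $T$, with $\epsilon=O(\delta)$, when $\delta$ and $\kappa$ are small. Then $\phi=O(\delta^2)$ as long as $z\in\mathcal T$. By (ii), $z$ never leaves $\mathcal T$ if $M\delta^2\le\kappa\le\kappa_0$, with $M$ large and $\kappa_0$ small and fixed.

For each remaining coupling, Result 2 or 3(a) gives an interval of $b$ that converges to the inner orbit at $\delta=0$. By Eq.~(\ref{eq:cubic}), this orbit has a small trapping ellipsoid, which persists under small forcing and small changes of $K$ and $\delta$. The same argument applies with the ellipsoid in place of $\mathcal T$. Finitely many such neighborhoods cover the compact range of $K$, so the constants are uniform.

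\emph{Part (a).} Suppose that the claim is false. Then there is a sequence of non-scattering collisions, with arbitrary $N_k$, for which $\delta_k\to0$ and $\kappa_k/\delta_k^2\to-\infty$. Along a subsequence, $K_k$ and $b_k$ converge. If the limiting point collision escapes, the finite-time estimate shows that the flocks scatter for large $k$, a contradiction.

Otherwise, by Result 1, the limiting coupling is $\Ks$ and the point collision converges to the SN orbit. Fix a time $T$ after which it stays in the interior of $\mathcal N$. From time $T$, the forcing is $O(\delta_k^2)=o(|\kappa_k|)$ while $z_k\in\mathcal N$. By (i), $z_k$ reaches the boundary of $\mathcal N$ at a first time $t_k>T$, and $t_k\to\infty$ by the finite-time estimate.

A subsequence of $z_k(t_k+t)$ converges to a point solution that lies in $\mathcal N$ for all $t\le0$ and on its boundary at $t=0$. Because $\Lambda$ is monotone, this solution tends to the SN orbit as $t\to-\infty$. Hence $\Lambda>h(r_*)$ at $t=0$. It cannot return to that orbit, and so it escapes by the argument for Result 1. Since $\epsilon(t_k)\to0$, Gronwall's inequality from time $t_k$, after a translation and rotation, shows that the flocks scatter for large $k$. This is again a contradiction.

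If $\mu>\frac{3\sqrt3}2\Ks\max U_0'$, the thrust $\mu s(1-s^2)$ at $s=1/\sqrt3$ exceeds every value of $|V'|$. Head-on point flocks then never slow below that speed, and they escape. The proof above therefore also covers $b_0=0$.

\emph{Part (c).} By Result 3(b), every point collision in the compact range of $K$ and $b$ escapes. The finite-time estimate and compactness give the claim.

\subsection{Size of the flocks}
\label{app:size}
Consider an equilibrium flock of diameter at most $1$. Let agent $i$ be farthest from the center, at distance $R$ in the direction ${\bf e}$. Then ${\bf e}\cdot({\bf r}_i-{\bf r}_j)\ge0$ for all $j$, and the average over $j$ is $R$. Force balance and Eq.~(\ref{eq:U0}) give $U_0'(1)R\le\delta$, which is the bound quoted in Sec.~\ref{sec:many}.

It remains to check the diameter of a minimum-energy flock. Set $\tilde U=U-U_0(0)\ge0$, so that $\tilde U(0)=l\delta$, and minimize the energy within a large ball. Comparison with the collapsed configuration shows that some agent $k$ has $\sum_{j\ne k}\tilde U(d_{kj})\le(n-1)l\delta$. Moving any other agent onto $k$ cannot lower the energy, so $\sum_{j\ne i}\tilde U(d_{ij})\le nl\delta$ for every $i$.

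If $2l\delta<U_0(1/2)-U_0(0)$, each agent thus has more than half of the flock within distance $1/2$. Any two such sets overlap, and the diameter is at most $1$. The ball plays no role once it is large, so the minimizer is global.

\subsection{Head-on binding below the saddle-node}
\label{app:head}
Take point flocks with $C=l\le0.03$, $\mu=3>\mu_0$, $K=5.4$, and $b=0$. Since $U'\le e^{-d}$, we have $\Ks\ge2e>K$. The speed never exceeds $3/2$, where the drag $45/8$ is larger than any force. The thrust never exceeds $2/\sqrt3$.

A trajectory leaving the center therefore has less than $9/8+\sqrt3/2<2$ units of energy available to reach $r=3/4$. However,
\[
V(3/4)-V(0)\ge2.7\,(1-e^{-3/2}-l)>2.01 .
\]
It must turn around and return to the center, where the argument repeats. The flocks stay bound for all time, for every $N$.

\end{document}
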